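\documentclass[aps,pra,preprint,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}{{\bf r}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Attractive Bose-Einstein condensates in rotating anisotropic traps:
Rotation postpones the collapse at second order in the deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how rotation changes the collapse threshold of a three-dimensional attractive Bose gas in a nearly spherical harmonic trap of ellipticity $\ve$. A variational study [M. C. Tsatsos, arXiv:1103.2684] concluded that the collapse is not postponed. We prove from the Gross-Pitaevskii equation, without an ansatz, that it is postponed for every small $\ve\neq0$. The critical attraction increases strictly with the rotation frequency $\Om$, and the increase lies between two positive multiples of $\ve^2\Om^2$ all the way up to resonance. In the resulting range of couplings a metastable condensate exists in the rotating trap, while none exists in the trap at rest. At the many-body level we treat any particle number, any anisotropy and any attraction that is a positive superposition of Gaussians. We prove that the binding energy never increases with $\Om$, and that the angular momentum lies between that of one free particle and that of the ideal gas.
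\end{abstract}

\maketitle

A trapped Bose-Einstein condensate with attractive interactions \cite{Bradley} is metastable. An energy barrier separates it from contracted states of lower energy, and this barrier disappears at a critical strength of the attraction. For traps at rest the critical value has been computed from the Gross-Pitaevskii (GP) equation \cite{Ruprecht} and measured \cite{Roberts}.

The effect of rotation has been disputed. A weakly attractive gas in a round trap takes up angular momentum in its center of mass \cite{Wilkin}, which suggests that rotation matters little. Jamaludin, Parker and Martin \cite{Jamaludin} nevertheless reported a substantial stabilization. Tsatsos \cite{Tsatsos} traced this to a sign error. Using a four-orbital many-body (MB) expansion and several GP trial functions, he concluded that rotation does not postpone the collapse in isotropic and slightly anisotropic traps. The small increase seen in his anisotropic data was regarded as negligible. Rigorous work has since described the two-dimensional gas near collapse, including the absence of vortices \cite{LNR,GLY,Guo}. In three dimensions, metastable rotating states are known to exist under sufficient smallness conditions on the coupling, and to be unique when the coupling is weak \cite{LuoYang,An}. To our knowledge, neither the sign nor the order of the change in the three-dimensional threshold has been established.

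Here we settle both questions for nearly spherical traps. We first show at the MB level, for every anisotropy, that rotation can only weaken the binding. We then prove within GP theory that rotation strictly raises the threshold, by an amount of exact order $\ve^2\Om^2$. The effect vanishes in a round trap, so it is not the one reported in Ref.~\cite{Jamaludin}. Its sign follows from a monotonicity property of the quadrupole response, which we prove along the entire branch of spherical ground states.

\subparagraph{The system.}

We use the trap and the units of Ref.~\cite{Tsatsos}. In the rotating frame the one-body Hamiltonian is
\begin{equation}
h=-\tfrac12\nabla^2+\tfrac12\left[(1-\ve)x^2+(1+\ve)y^2+\zeta^2z^2\right]-\Om L_z=\tfrac12\Pi^2+V,
\end{equation}
where $\zeta>0$, $\Pi=-i\nabla-{\bf A}$, ${\bf A}=\Om(-y,x,0)$ and
\[
V=\tfrac12\left[(1-\ve-\Om^2)x^2+(1+\ve-\Om^2)y^2+\zeta^2z^2\right].
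\]
Unless stated otherwise we assume confinement, $|\ve|<1-\Om^2$. For $\ve\ge0$ this means that $|\Om|$ lies below the resonance frequency $\Om_r=\sqrt{1-\ve}$. Complex conjugation reverses the sign of $\Om$, and a quarter turn reverses that of $\ve$.

The ground state of $h$ is a Gaussian, $\phi_0\propto\exp[-(\alpha_xx^2+\alpha_yy^2+\zeta z^2)/2+i\gamma xy]$ \cite{Oktel}. With $D=[(1-\Om^2)^2-\ve^2]^{1/2}$, its energy and angular momentum are
\begin{equation}
e_0=\frac{\zeta+\alpha_x+\alpha_y}{2}=\frac\zeta2+\sqrt{\frac{1+\Om^2+D}{2}},\qquad
\ell_0=-\partial_\Om e_0=\frac{\Om\,(1-\Om^2-D)}{D\sqrt{2(1+\Om^2+D)}}.
\end{equation}

\subparagraph{Many-body approach.}

An attractive contact potential does not define a stable MB Hamiltonian in three dimensions. We therefore take
\begin{equation}
H=\sum_{j=1}^Nh_j-\sum_{i<j}W(\br_i-\br_j),\qquad W(\br)=\int_0^\infty e^{-sr^2/2}\,dm(s),
\label{W}
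\end{equation}
with $m$ a finite positive measure. This includes Gaussian and exponential wells of any range and depth. Let $E_N$ be the bosonic ground-state energy and $\hat L$ the total $z$ component of the angular momentum.

\begin{theorem}
For all $N\ge2$, $0\le\ve<1$ and $\zeta>0$, the binding energy $Ne_0-E_N$ is a nonincreasing function of $\Om\in[0,\Om_r)$. For $0<\Om<\Om_r$, every ground state satisfies
\begin{equation}
\ell_0\le\langle\hat L\rangle\le N\ell_0 .
\label{Lbound}
\end{equation}
\end{theorem}

\begin{proof}
Let $H_0$ be the Hamiltonian at $\ve=\Om=W=0$ and $\Phi$ its ground state. Put $\xi_j=x_j+iy_j$ and $\hat Q=\sum_j(\xi_j^2+\bar\xi_j^2)/4$. The ideal gas is described by $H_f=H_0-\Om\hat L-\ve\hat Q$. Expanding in the bounded interaction, we write $\langle\Phi|e^{-TH}|\Phi\rangle$ as a superposition of the amplitudes
\[
I_\Gamma=\langle\Phi|e^{-(T-t_n)H_f}g_n\cdots g_1e^{-t_1H_f}|\Phi\rangle,\qquad g_k=e^{-s_k|\br_{i_k}-\br_{j_k}|^2/2}.
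\]
Here $\Gamma$ lists the times, pairs and values of $s$. The weights are positive and independent of $\Om$.

At $\ve=\Om=0$, the Feynman-Kac formula expresses $I_\Gamma$ as the total mass $Z_\Gamma$ of a Gaussian measure on paths. After normalization, the $x$ and $y$ components are independent and have the same $N\times N$ covariance $G(t,t')$. It is the inverse, on the real line, of
\[
-\partial_t^2+1+\sum_ks_k\,\delta(t-t_k)\,d_kd_k^{\rm T},
\]
where $d_k$ has entries $1$ and $-1$ at $i_k$ and $j_k$, and zeros elsewhere. The associated quadratic form does not increase when every component is replaced by its modulus, so the entries of $G$ are nonnegative. Since $d_k$ is orthogonal to $(1,\dots,1)$, each row sums to $G_0(t-t')=\frac12e^{-|t-t'|}$. Thus $G=G_0P$, with $P(t,t')$ a stochastic matrix. This is the positivity behind random-walk representations \cite{BFS}.

We now expand $I_\Gamma$ in $\ve$. The operator $\hat L$ commutes with $H_0$ and with all $g_k$, and it annihilates $\Phi$. Its only effect is to multiply $\xi_j$ and $\bar\xi_j$, inserted at time $\tau$, by $e^{\mp\Om\tau}$. Wick's theorem gives
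\begin{equation}
\ln\frac{I_\Gamma}{Z_\Gamma}=\sum_{k\ge1}\frac{\ve^{2k}}{2k}\int_{[0,T]^{2k}}
\cosh\Big(2\Om\sum_j(-1)^j\tau_j\Big)\,
{\rm tr}\big[G(\tau_1,\tau_2)\cdots G(\tau_{2k},\tau_1)\big]\,d\tau .
\label{loops}
\end{equation}
The hyperbolic cosine results from averaging over a cyclic shift of the times. The series converges for $|\ve|<1-\Om^2$, because $\int G_0(t)e^{\Om t}dt=(1-\Om^2)^{-1}$. The amplitude $I_\Gamma$ is analytic in the same disk, because $\pm(1-\Om^2)\hat Q\le H_0-\Om\hat L$. Hence Eq.~(\ref{loops}) holds throughout that disk.

A product of stochastic matrices has trace at most $N$, while for the empty list $P$ is the identity. Subtracting Eq.~(\ref{loops}) for the empty list therefore leaves hyperbolic cosines with nonpositive weights. Each ratio $I_\Gamma/I_\emptyset$ is nonincreasing in $\Om\ge0$, and so is
\begin{equation}
T^{-1}\ln\frac{\langle\Phi|e^{-TH}|\Phi\rangle}{\langle\Phi|e^{-TH_f}|\Phi\rangle}.
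\label{ratio}
\end{equation}

To identify the limit $T\to\infty$, replace $\Phi$ by $f\Phi$ with $f$ a polynomial. Each $I_\Gamma$ is then multiplied by a Wick sum over contractions of the endpoint variables. A transverse contraction is a series of chains of kernels $G(t,t')e^{\pm\Om(t-t')}$, and is bounded by a constant times $\sum_k\ve^k(1-\Om^2)^{-k}$. A longitudinal contraction is bounded by $1/(2\zeta)$. Thus $\langle f\Phi|e^{-TH}|f\Phi\rangle\le c_f\langle\Phi|e^{-TH}|\Phi\rangle$, uniformly in $T$. The vectors $f\Phi$ are dense, so the symmetric vector $\Phi$ detects the bottom of the spectrum. The same holds for $H_f$. Expression (\ref{ratio}) therefore tends to $Ne_0-E_N$, which proves the first claim.

For any ground state at $\Om$ and any $t>0$, the variational principle gives $t\langle\hat L\rangle\le E_N(\Om)-E_N(\Om+t)\le N[e_0(\Om)-e_0(\Om+t)]$. Letting $t\to0$ yields the upper bound. For the lower bound, the center of mass separates and contributes $\ell_0$. The relative motion cannot have negative angular momentum, since complex conjugation would then lower its energy.
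\end{proof}

Both bounds vanish at $\ve=0$. For $\ve>0$ they diverge as $(\Om_r-\Om)^{-1/2}$. The exact angular momentum at fixed $N$ thus becomes large near resonance, which an expansion in a few localized orbitals cannot reproduce.

Theorem 1 says that rotation lowers the energy of the ideal gas at least as much as that of a bound cloud. This suggests that it raises the barrier against contraction, and we now prove that it does.

\subparagraph{Analysis within the Gross-Pitaevskii approach.}

The energy per particle is
\begin{equation}
\cE_\la[\psi]=\langle\psi|h|\psi\rangle-\frac\la2\int|\psi|^4,\qquad\|\psi\|_2=1,
\end{equation}
with $\la>0$. A metastable state is a local minimizer of $\cE_\la$ in the form domain of $h$. For a stationary state, $u=\sqrt\la\,\psi$ satisfies
\begin{equation}
(h-\mu)u=|u|^2u,\qquad\|u\|_2^2=\la .
\label{GP}
\end{equation}
A \emph{ground state} at chemical potential $\mu<e_0$ is a solution that attains
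\begin{equation}
C=\inf_{v\ne0}\frac{\langle v|h-\mu|v\rangle}{\|v\|_4^2}.
\label{quot}
\end{equation}
It exists by compact embedding, and $\|u\|_4^2=C$. The collapse threshold $\la_c$ is the supremum of $\|u\|_2^2$ over all ground states and all $\mu<e_0$.

This definition has the usual meaning in terms of a barrier. With $g=\int|\psi|^4$, Eq.~(\ref{quot}) gives
\[
\cE_\la[\psi]\ge\mu+C\sqrt g-\la g/2,
\]
with equality at $\psi=u/\|u\|_2$. Ground states thus minimize the energy at fixed $g$, which takes over the role of the variational width. At $\psi=u/\|u\|_2$ the right-hand side has slope $(\|u\|_2^2-\la)/2$ in $g$. If $\la<\|u\|_2^2$, all states with a fixed, slightly larger value $g_1$ have higher energy. The minimum of $\cE_\la$ on $\{g\le g_1\}$ is attained, by compactness, and lies in the interior. So a metastable state exists for every $\la<\la_c$.

For $\ve=\Om=0$, $\zeta=1$ and each $\mu<3/2$, Eq.~(\ref{GP}) has exactly one positive finite-energy solution $U=U_\mu(r)$, which is radial and decreasing \cite{LiNi,HiroseOhta}. Let $\Lambda_0(\mu)=\|U_\mu\|_2^2$. Let $\la^*$ be its maximum and $\cM$ the set where the maximum is attained. This set is compact, because $\Lambda_0$ vanishes at both ends of the branch (Appendix C). The numerical value in Ref.~\cite{Ruprecht} corresponds to $\la^*\approx7.2$.

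\begin{theorem}
There are $\delta,c_1,c_2>0$ such that the following holds for $0<\ve<\delta$ and $|\zeta-1|<\delta$.

(a) For $0\le\Om_1<\Om_2<\Om_r$,
\begin{equation}
c_1\ve^2(\Om_2^2-\Om_1^2)\le\la_c(\Om_2)-\la_c(\Om_1)\le c_2\ve^2(\Om_2^2-\Om_1^2).
\label{main}
\end{equation}

(b) If $\la_c(0)<\la<\la_c(\Om)$, a metastable state exists in the trap rotating at $\Om$, and none exists in the trap at rest.

(c) For $\zeta=1$, uniformly in $\Om\in[0,\Om_r)$ as $\ve\to0$,
\begin{equation}
\la_c=\la^*\Big[1+\ve^2\max_{\mu\in\cM}\partial_\mu R(\mu,\Om)+o(\ve^2)\Big].
\label{expansion}
\end{equation}
Here $R$ is the quadrupole response of Eq.~(\ref{R}), and $\partial_\mu R$ is a power series in $\Om^2$ whose coefficients are all positive.
\end{theorem}

We first reduce the problem to a linear response. Some care is needed near resonance, where the confinement disappears. The following statement is proved in Appendices B and C.

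\begin{proposition}
Let $K\subset(-\infty,3/2)$ be a compact interval. For $\mu\in K$ and sufficiently small $|\ve|$ and $|\zeta-1|$, the ground state is unique up to a phase. With the phase fixed by $\langle e^{-r^2/2}|u\rangle>0$, it is even in $\br$, smooth in $(\mu,\ve,\zeta,\Om)$, and equal to $U_\mu$ at $\ve=0$, $\zeta=1$. Every derivative of $\Lambda=\|u\|_2^2$ and of $S=\frac14\|u\|_4^4$ is bounded, uniformly up to resonance. If $K$ is large enough, ground states with $\mu\notin K$ have $\|u\|_2^2<\la^*/2$.
\end{proposition}

The functions $\Lambda$ and $S$ are even in $\ve$ and in $\Om$. At $\ve=0$, uniqueness makes $u$ axially symmetric. Then $\partial_\Om u$ solves the homogeneous linearized equation and vanishes by Eq.~(\ref{inverse}), so $\Lambda$ does not depend on $\Om$.

The quantity $S$ is the critical value of $\frac12\langle u|h-\mu|u\rangle-\frac14\|u\|_4^4$. Hence $\partial_\mu S=-\Lambda/2$ and $\partial_\ve S=-\frac12\langle u|Q|u\rangle$, where $Q=(x^2-y^2)/2$. At $\zeta=1$ we obtain
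\begin{equation}
\Lambda=\Lambda_0+\ve^2\partial_\mu(\Lambda_0R)+O(\ve^4),\qquad
R=\Lambda_0^{-1}\,{\rm Re}\,\langle QU|\partial_\ve u\rangle\big|_{\ve=0}.
\label{Lambda}
\end{equation}

To compute $R$, let a prime denote $\partial/\partial r$ and set
\[
\rho=U^2,\quad w=-\frac{U'}{rU},\quad\kappa=w^2-\frac{w'}r,\quad
L_\pm=-\tfrac12\nabla^2+\tfrac12r^2-\mu-(2\pm1)\rho .
\]
For real $\alpha,\beta$ and azimuthal angle $\varphi$, the linearization of Eq.~(\ref{GP}) at $U$ is
\begin{equation}
\cH(\alpha+i\beta)=(L_+\alpha-\Om\partial_\varphi\beta)+i(L_-\beta+\Om\partial_\varphi\alpha).
\end{equation}
If $Y$ is a homogeneous harmonic polynomial of degree $l\ge1$, the radial equation and its derivative give
\begin{equation}
L_-(UY)=l\,wUY,\qquad L_+(wUY)=[1+(l-1)\kappa]\,UY .
\label{ladder}
\end{equation}
We solve $\cH\,\partial_\ve u=QU$ by writing $\partial_\ve u=\frac12U[wa(r)(x^2-y^2)+2ib(r)xy]$. With $\nu=2\Om$, Eq.~(\ref{ladder}) turns this into
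\begin{align}
(r^6\rho w^2a')'&=2r^6\rho w\,[(1+\kappa)a-1-\nu b],\label{a}\\
(r^6\rho\,b')'&=2r^6\rho w\,[2b-\nu a].\label{b}
\end{align}
The fluxes on the left vanish at $0$ and $\infty$. Angular integration yields
\begin{equation}
R=\frac1{15n}\int_0^\infty r^6\rho wa\,dr,\qquad n=\int_0^\infty r^2\rho\,dr .
\label{R}
\end{equation}
As a check, the ideal gas has $w=\kappa=1$ and $R=1/[8(1-\Om^2)]$, in agreement with the expansion of $e_0$.

Let a dot denote $-\partial/\partial\mu$, and define
\[
p=\dot U/U,\qquad\eta=\rho\dot w=-\rho p'/r .
\]
We need the following properties of the profile, which are proved in Appendix A.

\begin{lemma}
For every $\mu<3/2$,
\[
w>1,\qquad w'\le0,\qquad\kappa'\le0,\qquad\eta\ge0,\qquad(\eta/w)'\le0,
\]
and $\eta$ is not identically zero. In particular, $\kappa>1$ and $\eta'\le0$.
\end{lemma}

They determine the sign of the effect.

\begin{proposition}
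For $\mu<3/2$ and $|\Om|<1$, $\partial_\mu R=\sum_{k\ge0}r_k(\mu)\Om^{2k}$ with $r_k(\mu)>0$ for all $k$.
\end{proposition}

\begin{proof}
Write Eqs.~(\ref{a}) and (\ref{b}) as $a=K_+(1+\nu b)$ and $b=K_-(\nu a)$. By the maximum principle, $K_\pm$ preserve positivity and have norm at most $1/2$ on bounded functions.

They also preserve positive nondecreasing functions. Let $F$ be such a function and $f=K_\pm F$. The derivative of the flux has the sign of $f-F/(1+\kappa)$ or of $f-F/2$. Suppose that $f'<0$ on a maximal interval. There this difference decreases, since $\kappa'\le0$. The flux vanishes at both ends and its derivative can change sign only from positive to negative. It is therefore nonnegative, a contradiction.

Iteration now gives $a=\sum_k\nu^{2k}a_k$ and $b=\sum_k\nu^{2k+1}b_k$ for $|\nu|<2$, with all $a_k$ and $b_k$ positive and nondecreasing. The derivatives $a'$ and $b'$ are bounded, as follows by integrating the equations and using $\rho(s)\le\rho(r)e^{r^2-s^2}$ for $s>r$. No boundary terms arise below.

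The operator $\cH$ is positive in the sector $l=2$ (Appendix B). Consequently $15R$ is the maximum over $a$ and $b$ of
\[
J=\frac1n\int r^6\rho\left[2wa+2\nu wab-\tfrac12w^2a'^2-(1+\kappa)wa^2-\tfrac12b'^2-2wb^2\right]dr,
\]
and $15\dot R$ is the derivative of $J$ with $a$ and $b$ held fixed.

Put $\tilde p=p-\dot n/(2n)$. Then $\rho/n$ has logarithmic derivative $2\tilde p$, and $\int r^2\rho\tilde p\,dr=0$. We also have $\rho\tilde p'=-r\eta$ and $\rho\dot\kappa=-\eta'/r$. We simplify the terms containing $\tilde p$ by testing Eq.~(\ref{a}) with $\tilde pa$ and Eq.~(\ref{b}) with $\tilde pb$. The result is
\begin{equation}
\begin{split}
15n\dot R=\int r^6\Big\{&(2\rho\tilde pw+\eta)a+\eta\left[a(1+\nu b)-(1+\kappa)a^2\right]\\
&-\eta\,(wa'^2+rw^2aa')-\eta b\vartheta+\frac{\eta'wa^2}{r}\Big\}\,dr,
\end{split}
\label{Rdot}
\end{equation}
where $\vartheta=rb'+2b-\nu a$. We treat three of these terms.

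First, testing Eq.~(\ref{a}) with $\eta a/(2\rho w)$ shows that
\[
\int r^6\eta\left[a(1+\nu b)-(1+\kappa)a^2\right]dr
=\int r^6\left[\tfrac12\eta wa'^2+\tfrac12w^2(\eta/w)'aa'+r\eta w^2aa'\right]dr .
\]

Second, Eq.~(\ref{b}) says that $2w\vartheta=b''+6b'/r$. Differentiating the definition of $\vartheta$ then gives $(\rho\vartheta)'=-\rho(3b'+\nu a')$, so
\begin{equation}
\vartheta=\rho^{-1}\int_r^\infty\rho\,(3b'+\nu a')\,ds .
\label{theta}
\end{equation}

Third, let $X=3\int_0^rs^2\rho\tilde p\,ds-r^3\rho\tilde p$. It vanishes at $0$ and $\infty$, and
\[
X'=-r^3(\rho\tilde p)'=r^4(2\rho\tilde pw+\eta).
\]
The function $\tilde p$ is nonincreasing, nonconstant and has zero mean. On the initial interval where it is positive, $X'>0$ and hence $X>0$. Beyond that interval, $X=-3\int_r^\infty s^2\rho\tilde p\,ds-r^3\rho\tilde p\ge0$.

Inserting these relations into Eq.~(\ref{Rdot}), we arrive at
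\begin{equation}
15n\,\partial_\mu R=\int_0^\infty\Big\{X\,(r^2a)'+r^6\Big[\tfrac12\eta wa'^2-\tfrac12w^2(\eta/w)'aa'+\eta b\vartheta-\frac{\eta'wa^2}r\Big]\Big\}\,dr .
\end{equation}
By Lemma 1 and Eq.~(\ref{theta}), every term is a power series in $\nu^2$ with nonnegative coefficients. The coefficients of the first term are strictly positive.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Choose $K$ as in Proposition 1, with $\cM$ in its interior. The function $\partial_\Om\Lambda$ is odd in $\Om$, even in $\ve$ and zero at $\ve=0$. Its derivatives are bounded, and the domain $|\ve|<1-\Om^2$ is convex. Taylor's formula and Eq.~(\ref{Lambda}) give, for $\Om\ge0$,
\[
\partial_\Om\Lambda=\ve^2\left[\Lambda_0\,\partial_\Om\partial_\mu R+(\partial_\mu\Lambda_0)\,\partial_\Om R+O(\delta\Om)\right].
\]
The first term in brackets is $O(\Om)$ and, by Proposition 2, at least $2\Lambda_0r_1(\mu)\Om$. The coefficient $r_1=\frac12\partial_\Om^2\partial_\mu R|_{\Om=0}$ is continuous. In the second term $\partial_\Om R=O(\Om)$, and $\partial_\mu\Lambda_0$ vanishes on $\cM$. There is thus a closed neighborhood of $\cM$ on which, for small $\delta$,
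\[
2c_1\ve^2\Om\le\partial_\Om\Lambda\le2c_2\ve^2\Om .
\]
Since $\Lambda-\Lambda_0=O(\delta)$ on $K$, the threshold is the maximum of $\Lambda$ over this neighborhood for every $\Om$. Integrating in $\Om$ and taking maxima proves (a).

As $\ve\to0$ at $\zeta=1$, the maximizing values of $\mu$ approach $\cM$ uniformly in $\Om$. Part (c) then follows from Eq.~(\ref{Lambda}). The existence statement in (b) was shown after Eq.~(\ref{quot}), and the nonexistence statement is proved in Appendix C.
\end{proof}

\subparagraph{Summary and Outlook.}

Rotation postpones the collapse of an attractive condensate in every sufficiently weakly deformed spherical trap with $\ve\ne0$. The deformation lowers the energy per particle by $\ve^2R$ to leading order, and rotation enhances this gain. By Proposition 2 the enhancement diminishes as the cloud contracts, so rotation works against contraction. The threshold increases strictly with $\Om$, by an amount of order $\ve^2\Om^2$ that shows no divergence at resonance. This accounts for the smallness of the effect found in Ref.~\cite{Tsatsos}, and shows that the sign of the residual increase there is the correct one. Theorem 1 gives the corresponding MB inequality with no restriction on the anisotropy or the coupling.

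The constants in Theorem 2 come partly from compactness and are not explicit, so we do not assert that a particular value such as $\ve=0.1$ lies in its range. The theorem also does not address excited branches in the rotating trap, or the MB lifetime. Theorem 1 suggests that $\la_c$ is nondecreasing in $\Om$ in every harmonic trap. A proof for elongated or strongly elliptic traps would need a substitute for the radial estimates of Lemma 1.

\appendix

\section{The spherical profile}

The functions $U$ and $\dot U$ and their derivatives decay faster than any exponential. We repeatedly use two elementary facts.

(S) A function that vanishes at both ends of an interval, and whose derivative can change sign only from positive to negative, is nonnegative there.

(T) If $F(0)=0$ and $F'<0$ at every $r>0$ where $F\ge0$, then $F\le0$.

The radial equation is equivalent to
\begin{equation}
\Theta\equiv3w+rw'=r^2(w^2-1)+2\mu+2\rho .
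\label{riccati}
\end{equation}
Since $U$ minimizes the quotient (\ref{quot}) at $\Om=0$, the operator $L_+$ has exactly one negative eigenvalue.

\emph{(i) $w>1$.} Equation (\ref{riccati}) gives
\[
\big[r^3Ue^{-r^2/2}(w-1)\big]'=r^2Ue^{-r^2/2}(2\mu+2\rho-3).
\]
The last factor decreases strictly, so (S) applies with strict inequality.

\emph{(ii) $w'\le0$.} Differentiating Eq.~(\ref{riccati}), we find
\begin{equation}
(r^4\rho w')'=2r^4\rho B,\qquad B=w^2-1-2w\rho .
\label{wflux}
\end{equation}
On a maximal interval with $w'>0$, the function $B/w$ increases. Applying (S) to $-r^4\rho w'$ gives a contradiction.

\emph{(iii) $\Theta\ge w$.} This is the monotonicity of $-rU'/U$, familiar from the untrapped problem \cite{Kwong}. For $F_1=r^3\rho(\Theta-w)$, Eqs.~(\ref{riccati}) and (\ref{wflux}) give
\[
F_1'=4r^2\rho\,[\mu-r^2+U(rU)'].
\]
We have $(rU)''=(r^2-2\mu-2\rho)\,rU$, with an increasing first factor. Hence $(rU)'=U(1-r^2w)$ is positive and decreasing up to a point $r_*$, and negative afterwards.

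If $r\ge r_*$ and $r^2\ge\mu$, then $F_1'<0$ on $(r,\infty)$, so $F_1(r)>0$. If $r\ge r_*$ and $r^2<\mu$, then
\[
\Theta-w=w(r^2w-1)+2\mu-r^2+2\rho>0 .
\]
On $(0,r_*)$ the bracket in $F_1'$ decreases. Together with $F_1(0)=0$ and $F_1(r_*)>0$, this gives $F_1>0$ there too.

\emph{(iv) $\kappa'\le0$.} By Eq.~(\ref{wflux}),
\[
F_2\equiv r^6\rho\kappa'=5r^4\rho w'-2r^5\rho B,\qquad F_2'=-2r^5(\rho B)'.
\]
Where $F_2\ge0$ we have $B\le0$ and $-w'\le-\frac25rB\le\frac45rw\rho$. At such a point,
\[
(\rho B)'/\rho=-2rwB+2ww'-2w'\rho+4rw^2\rho\ge\tfrac{12}5rw^2\rho>0 .
\]
Now apply (T).

\emph{(v) $L_+$ has no radial zero mode.} We follow the method of Ref.~\cite{SW}. Put $f=r^{2/3}U$ and
\[
A=r^{4/3}(2\mu-r^2)-\tfrac29r^{-2/3},\qquad F_3=\tfrac12\big(r^{4/3}f'^2+Af^2+f^4\big).
\]
Then $F_3'=\frac12A'f^2$, and $r^{5/3}A'=\frac4{27}+\frac83\mu r^2-\frac{10}3r^4$ changes sign once. Thus $F_3>0$ by (S).

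A radial zero mode $qU$ would be the second eigenfunction, so $q$ would change sign once. Take $q(0)>0$. From $(r^2\rho q')'=-4r^2\rho^2q$ and (S) we get $q'<0$. A direct differentiation gives
\[
\big(r^{4/3}ff'q'+qf^4\big)'=-2q'F_3>0 .
\]
This is impossible, since the expression in parentheses vanishes at both $0$ and $\infty$. It follows that $U_\mu$ is smooth in $\mu$.

\emph{(vi) $\eta\ge0$.} The identity $L_+\dot U=-U$ reads
\begin{equation}
(r^3\eta)'=2r^2\chi,\qquad\chi=\rho(2\rho p-1).
\label{etaflux}
\end{equation}
This excludes $\eta\equiv0$, for which $p$, and hence $\rho$, would be constant. Suppose that $r^3\eta$ has a negative minimum at $r_0$. There $p'>0$ and $p=c\equiv1/[2\rho(r_0)]$. The function $v=\dot U-cU$ changes from negative to positive at $r_0$. On the other hand, $L_+v=U(2c\rho-1)$ is positive for $r<r_0$ and negative for $r>r_0$. Restricting $v$ to the two nodal intervals adjacent to $r_0$ gives two disjointly supported functions on which the form of $L_+$ is negative. This contradicts the eigenvalue count.

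\emph{(vii) $(\eta/w)'\le0$.} By Eq.~(\ref{etaflux}),
\[
F_4\equiv r^4w^2(\eta/w)'=r^3(2\chi w-\eta\Theta),\qquad F_4'=r^3(2\chi'w-\eta\Theta').
\]
We insert $\chi'=-2rw(2\chi+\rho)-2r\rho\eta$ and $\Theta'=2r(w^2-1+rww'-2w\rho)$ to obtain
\[
F_4'=-2r^4\big[2w^2(2\chi+\rho)+\eta\,(w^2-1+rww')\big].
\]
Where $F_4\ge0$, (iii) and (vi) give $2\chi\ge\eta$. By (i) and (iii), $w^2-1+rww'\ge-2w^2$. Therefore $F_4'\le-4r^4w^2\rho<0$ at such points. Applying (T) completes the proof of Lemma 1.

\section{The rotating spherical trap}

Here $\ve=0$ and $\zeta=1$, and we allow $|\Om|\le1$.

\begin{lemma}
The infimum (\ref{quot}) equals $C_0=\|U\|_4^2$. Its ground states are $U$, up to a phase and, for $|\Om|=1$, a magnetic translation in the $xy$ plane.
\end{lemma}

This preparatory fact rests on the magnetic rearrangement method of Erd\H{o}s \cite{Erdos}. Inequality (\ref{slice}) below was used in this form for the magnetopolaron in Ref.~\cite{WuZhang}. We give a proof because the case of equality is needed.

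\begin{proof}
For $\Om=0$, a minimizer is positive up to a phase and hence equals $U$. The trial function $U$ gives $C\le C_0$ for all $\Om$. Since $h$ is affine in $\Om$, it suffices to treat $\Om=1$. Let $u$ be either a smooth compactly supported function or a ground state, scaled so that $\|u\|_4^2=C_0$.

Put $f=|u|$ and $s=(x^2+y^2)^{1/2}$. Let $q(s,z)$ be the symmetric decreasing rearrangement of $f$ in each plane of constant $z$. In such a plane, ${\bf v}=\nabla\arg u-{\bf A}$ has curl $-2$ where $f>0$. For a continuous function $0\le k\le1$ that vanishes near zero, set $G(t)=\int_0^t\tau k(\tau)\,d\tau$. Integration by parts gives
\[
2\int G(f)\le\int fk(f)\,|{\bf v}|\,|\nabla_\perp f|,
\]
and therefore
\begin{equation}
\int|\Pi_\perp u|^2\ge\int\left\{[1-k(f)^2]\,|\nabla_\perp f|^2+4G(f)\right\}.
\label{k}
\end{equation}
By approximation this holds for all measurable $0\le k\le1$. The P\'olya-Szeg\H{o} inequality, applied to $\int_0^f(1-k^2)^{1/2}d\tau$, allows us to replace $f$ by $q$ on the right. We use $2\int G(q)=\int sqk(q)|\partial_sq|$ and choose $k(q)=\min\{1,sq/|\partial_sq|\}$ where $\partial_sq\neq0$. This yields
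\begin{equation}
\int|\Pi_\perp u|^2\ge\int\left[(\partial_sq+sq)_-^2+2q^2\right],
\label{slice}
\end{equation}
where $t_-=\max\{-t,0\}$. Rearrangement is an $L^2$ contraction, so also $\|\partial_zu\|_2\ge\|\partial_zq\|_2$.

Let $\phi>0$ be the lowest eigenfunction of $h|_{\Om=0}-q^2$, with eigenvalue $E$. The Cauchy-Schwarz inequality gives
\[
(E-\mu)\|\phi\|_2^2\ge(C_0-\|q\|_4^2)\|\phi\|_4^2=0,
\]
with equality only if $q=U$.

The function $\phi_1=e^{s^2/2}\phi$ is nonincreasing in $s$. Indeed, after this conjugation the oscillator semigroup preserves positive functions that are nonincreasing in $s$, by Mehler's formula. So does multiplication by $e^{tq^2}$, and the claim follows from Trotter's formula. For $q_1=e^{s^2/2}q$ we consequently have the Picone-type inequality
\[
\nabla\phi_1\cdot\nabla(q_1^2/\phi_1)\le(\partial_sq_1)_-^2+(\partial_zq_1)^2 .
\]
We test the eigenvalue equation with $q^2/\phi$, first truncating $q$ to $(q-t)_+$ and then letting $t\to0$. Together with Eq.~(\ref{slice}), this gives
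\[
\mu\|u\|_2^2\le E\|u\|_2^2\le\langle u|h|u\rangle-C_0^2 .
\]
Hence $C=C_0$.

For a ground state, all these inequalities are equalities. Then $q=U$ and $k=1/w<1$. The Brothers-Ziemer theorem \cite{BZ} states that equality in the P\'olya-Szeg\H{o} inequality forces a translate of the rearrangement if the critical points at intermediate levels form a null set. Thus $f=U(\br-{\bf a}(z))$ with ${\bf a}(z)$ in the plane. The function ${\bf a}$ is smooth, being the position of a nondegenerate maximum. Equality for the $z$ derivative makes it constant. After a magnetic translation, $u=Ue^{i\theta}$ with $\theta$ single valued. Its quadratic energy exceeds that of $U$ by $\frac12\int U^2|\nabla\theta|^2$, so $\theta$ is constant.
\end{proof}

We also need the kernel of $\cH$. This operator preserves each sector of spherical harmonics of degree $l$. For $l\ge1$, the ground-state representation based on Eq.~(\ref{ladder}) bounds its form below by
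\begin{equation}
\int r^2\left[\frac{1+(l-1)\kappa}{w}\,|\alpha|^2+lw\,|\beta|^2-2l\,|\alpha|\,|\beta|\right]dr,
\label{sector}
\end{equation}
where $|\cdot|$ is the $L^2$ norm on the unit sphere. Since $\kappa>1$, this is strictly positive for $l\ge2$. For $l=1$ it is nonnegative, and the form of $\cH$ can vanish only if $\alpha$ is a linear combination of the $x_jwU$. If $\alpha=0$, it vanishes only for $\beta=0$. For $l=0$ the kernel is spanned by $iU$, by (v). We conclude that, for exponentially decaying $v$ and all $|\Om|\le1$,
\begin{equation}
\cH v=0,\quad{\rm Im}\,\langle e^{-r^2/2}|v\rangle=0,\quad{\rm Re}\,\langle x_jU|v\rangle=0\ \ (j=1,2,3)
\quad\Longrightarrow\quad v=0 .
\label{kernel}
\end{equation}

\section{Estimates uniform up to resonance}

We prove Proposition 1 and the nonexistence statement of Theorem 2(b). Note that $e_0\to3/2$ uniformly in $\Om$ as $(\ve,\zeta)\to(0,1)$.

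\emph{(i) The ends of the branch.} Every ground state satisfies $\|u\|_2^2\le C^2/(e_0-\mu)$. As $\mu\to-\infty$, a real Gaussian of width $|\mu|^{-1/2}$ gives $C^2=O(|\mu|^{1/2})$. For small $t=e_0-\mu$, we use the normalized trial function proportional to $\phi_0e^{-t(x^2+y^2)/2}$. Its energy is at most $e_0+t/2$. Its quartic integral is
\[
(2\pi)^{-3/2}\sqrt{(\alpha_x+t)(\alpha_y+t)\zeta}\ge c\sqrt t,
\]
because $\alpha_x+\alpha_y\ge1$. Thus $C^2=O(t^{3/2})$. The norm tends to zero uniformly at both ends.

\emph{(ii) A weighted estimate.} Let $\|v\|_*^2=\|\Pi v\|_2^2+\|v\|_2^2$. For $\mu\in K$ we have $\langle v|h-\mu|v\rangle\ge c\|v\|_*^2$ uniformly. By the diamagnetic and Sobolev inequalities, $\|v\|_*$ controls $\|v\|_4$ and $\|v\|_6$.

Suppose that $(h-\mu-\mathcal B)v=f$. Here $\mathcal B$ acts pointwise and real-linearly, with coefficients that are bounded in $L^2$ and sufficiently small in $L^2(\{r>r_0\})$. For real bounded Lipschitz $\theta$, Agmon's identity reads
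\[
{\rm Re}\,\langle e^{2\theta}v|h-\mu|v\rangle=\langle e^\theta v|h-\mu|e^\theta v\rangle-\tfrac12\big\||\nabla\theta|\,e^\theta v\big\|_2^2 .
\]
Letting $\theta$ increase to $\sigma r$, we obtain, for $\sigma$ up to a fixed small $\sigma_0$,
\begin{equation}
\|e^{\sigma r}v\|_*\le{\rm const}\,\big(\|e^{\sigma r}f\|_2+\|v\|_{L^4(\{r<r_0\})}\big).
\label{agmon}
\end{equation}

\emph{(iii) Convergence.} Consider ground states $u_n$ whose parameters tend to $(\mu,0,1,\Om)$, with $\mu\in K$ and $|\Om|\le1$. We pass to subsequences as needed. The trial function $U_\mu$ gives $\limsup\|u_n\|_4^2\le C_0$. Hence $\|u_n\|_*$ and $\int V_n|u_n|^2$ are bounded, while $\|u_n\|_4$ is bounded below by the Sobolev inequality.

By the vanishing lemma of Lions \cite{Lions}, a bounded sequence in $H^1$ that does not tend to zero in $L^4$ keeps a positive mass in some unit balls. We apply this to $|u_n|$. The potentials $V_n$ are bounded at the centers of these balls. Enlarging the balls, we may take the centers ${\bf a}_n$ in the plane $z=0$, and ${\bf a}_n=0$ if $|\Om|<1$.

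After magnetic translation by ${\bf a}_n$, the potentials converge locally to $V+c_\infty$ with a constant $c_\infty\ge0$. The translated states have a weak limit $v\ne0$ that solves $(h+c_\infty-\mu)v=|v|^2v$. Lemma 2 gives $\|v\|_4^2\ge C_0$. The convergence is therefore strong in $L^4$, and $v$ is a ground state. Adjusting the centers and phases, we may assume $v=U_\mu$. Equation (\ref{agmon}) gives uniform exponential decay, so the centers of mass of the translated states tend to zero.

Every stationary state in a confining trap has $\langle\br\rangle=0$. Indeed, the Ehrenfest relations give $\langle\Pi\rangle=0$ and then $\langle\nabla V\rangle=0$. It follows that ${\bf a}_n\to0$. With the phase convention of Proposition 1, $u_n\to U_\mu$ in $L^4$, with uniform exponential decay.

\emph{(iv) Uniqueness and derivatives.} Along such a sequence of parameters, suppose that
\[
(h_n-\mu_n-\mathcal B_n)v_n=f_n,\qquad\|e^{\sigma r}v_n\|_*=1,\qquad\|e^{\sigma r}f_n\|_2\to0,
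\]
where $\sigma\in[\sigma_0/2,\sigma_0]$ may depend on $n$. Suppose also that the coefficients of $\mathcal B_n$ converge in $L^2$ to those of $v\mapsto2U^2v+U^2\bar v$. By Eq.~(\ref{agmon}) and local compactness, $v_n$ has a nonzero weak limit in the kernel of $\cH$.

Apply this first to the normalized difference of two distinct solutions that have the same parameters and both converge to $U_\mu$ in $L^4$. The phase convention and $\langle\br\rangle=0$ give the orthogonality conditions of Eq.~(\ref{kernel}) in the limit, a contradiction. The ground state is thus unique, and consequently even.

Next let $\cH_u$ be the linearization at the ground state. The same argument shows that, for even $v$ with ${\rm Im}\,\langle e^{-r^2/2}|v\rangle=0$,
\begin{equation}
\|e^{\sigma r}v\|_*\le{\rm const}\,\|e^{\sigma r}\cH_uv\|_2,
\label{inverse}
\end{equation}
uniformly in the parameters and in $\sigma\in[\sigma_0/2,\sigma_0]$. At each point with $|\ve|<1-\Om^2$, the operator $\cH_u$ is Fredholm on the oscillator form domain, and its even kernel is spanned by $iu$. The implicit function theorem gives a smooth local branch of even solutions with fixed phase. This branch consists of ground states, which depend continuously on the parameters by compactness and uniqueness.

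A parameter derivative of $u$ solves $\cH_uv=f$. The source $f$ consists of products of three derivatives of lower order, and of lower derivatives multiplied by polynomials or acted on by $L_z$. Reducing $\sigma$ slightly at each order, Eqs.~(\ref{agmon}) and (\ref{inverse}) bound all derivatives inductively. This proves Proposition 1.

\emph{(v) Metastable states in the trap at rest.} Let $\psi$ be a local minimizer at $\Om=0$. Suppose that $h-\la|\psi|^2$ has an eigenfunction $\phi\perp\psi$ with eigenvalue at most $\mu$. The second variations along $\phi$ and $i\phi$ then sum to a positive multiple of $\langle\phi|h-\mu-2\la|\psi|^2|\phi\rangle<0$, which is impossible. So $\psi$ is the lowest eigenfunction. It is positive up to a phase, and $\mu<e_0$.

Write $\cE_\la=E_k+E_p-E_i$ for the kinetic, trap and interaction parts. Stationarity and stability under dilations give
\[
2E_k=2E_p+3E_i,\qquad6E_k+2E_p\ge12E_i .
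\]
Hence $E_i\le\frac83E_p$ and $e_0>\mu=2E_p-\frac12E_i\ge\frac23E_p$. All three energies are bounded. So is $\la$, since a bound on $E_p$ bounds $\int|\psi|^4$ from below.

If Theorem 2(b) failed, there would be such states with $(\ve_n,\zeta_n)\to(0,1)$ and $\la_n$ above the corresponding thresholds. By compactness, a subsequence of $\sqrt{\la_n}\,\psi_n$ converges in $L^2\cap L^4$ to a nonzero positive solution in the spherical trap. This limit is $U_\mu$ for some $\mu<3/2$. By (iv), $\sqrt{\la_n}\,\psi_n$ is the ground state for large $n$. Then $\la_n$ cannot exceed the threshold, a contradiction.

\begin{thebibliography}{99}
\bibitem{Bradley} C. C. Bradley, C. A. Sackett, J. J. Tollett, and R. G. Hulet, Phys. Rev. Lett. {\bf 75}, 1687 (1995).
\bibitem{Ruprecht} P. A. Ruprecht, M. J. Holland, K. Burnett, and M. Edwards, Phys. Rev. A {\bf 51}, 4704 (1995).
\bibitem{Roberts} J. L. Roberts {\it et al.}, Phys. Rev. Lett. {\bf 86}, 4211 (2001).
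\bibitem{Wilkin} N. K. Wilkin, J. M. F. Gunn, and R. A. Smith, Phys. Rev. Lett. {\bf 80}, 2265 (1998).
\bibitem{Jamaludin} N. A. Jamaludin, N. G. Parker, and A. M. Martin, Phys. Rev. A {\bf 77}, 051603(R) (2008).
\bibitem{Tsatsos} M. C. Tsatsos, arXiv:1103.2684.
\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie, arXiv:1802.01854.
\bibitem{GLY} Y. Guo, Y. Luo, and W. Yang, Arch. Ration. Mech. Anal. {\bf 238}, 1231 (2020).
\bibitem{Guo} Y. Guo, arXiv:2010.05592.
\bibitem{LuoYang} X. Luo and T. Yang, J. Differential Equations {\bf 304}, 326 (2021).
\bibitem{An} X. An, L. Guo, X. Luo, and R. Molle, arXiv:2608.28392.
\bibitem{Oktel} M. \"O. Oktel, Phys. Rev. A {\bf 69}, 023618 (2004).
\bibitem{BFS} D. Brydges, J. Fr\"ohlich, and T. Spencer, Commun. Math. Phys. {\bf 83}, 123 (1982).
\bibitem{LiNi} Y. Li and W.-M. Ni, Commun. Partial Differential Equations {\bf 18}, 1043 (1993).
\bibitem{HiroseOhta} M. Hirose and M. Ohta, J. Differential Equations {\bf 178}, 519 (2002).
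\bibitem{Kwong} M. K. Kwong, Arch. Ration. Mech. Anal. {\bf 105}, 243 (1989).
\bibitem{SW} N. Shioji and K. Watanabe, Calc. Var. Partial Differential Equations {\bf 55}, 32 (2016).
\bibitem{Erdos} L. Erd\H{o}s, Calc. Var. Partial Differential Equations {\bf 4}, 283 (1996).
\bibitem{WuZhang} S. Wu and H. Zhang, {\it Axial symmetry and strong-field behavior of magnetopolaron ground states}, preprint (2026), Lemma 2.1.
\bibitem{BZ} J. E. Brothers and W. P. Ziemer, J. Reine Angew. Math. {\bf 384}, 153 (1988).
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 223 (1984).
\end{thebibliography}

\end{document}
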